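# The complexity of finding small description logic proofs, without exact counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alrabbaa, Baader, Borgwardt, Koopmann and Kovtunova classified the complexity of deciding whether an entailment has a proof with at most $n$ vertices. We give a short, self-contained proof of their classification. Its hardest part is NExpTime-hardness for the standard $\mathcal{ELI}$ calculus. The original argument needs the exact minimum size of an exponentially large proof. We create a gap large enough that crude estimates suffice. This also shows that the minimum size is NExpTime-hard to approximate within an exponential factor.

## 1. The theorem

### Setting

We use the definitions of [1]. A *derivation structure* over a finite theory $\mathcal T$ is a finite directed hypergraph whose vertices are labelled by sentences. Each edge leads from a set of premises to a conclusion that they entail. Each *leaf*, meaning a vertex with no incoming edge, is labelled by an axiom of $\mathcal T$. A *proof* of $\eta$ is an acyclic derivation structure with exactly one sink, labelled $\eta$. It is a *tree proof* if every other vertex has exactly one path to the sink. The *size* of a proof is its number of vertices.

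A *deriver* assigns to each $\mathcal T$ and each supported goal $\eta$ a derivation structure $\mathcal D$ that contains a proof of $\eta$ iff $\mathcal T\models\eta$. It is *polynomial* or *exponential* if the total length of $\mathcal D$ is so bounded. We consider only *admissible* proofs, those with a label-preserving homomorphism into $\mathcal D$.

Given $\mathcal T$, $\eta$ and $n$, the problem **MP** asks whether $\eta$ has a proof of size at most $n$. The problem **MTP** asks the same for tree proofs. As in [1], algorithms are not charged for producing $\mathcal D$. For exponential derivers and unary $n$, vertices of $\mathcal D$ have names of polynomial length, and an oracle tests edges and labels.

We may always *prune* a proof. Keep one incoming edge at each non-leaf, keep in it one preimage of each premise of its image in $\mathcal D$, and delete whatever no longer reaches the sink. This preserves admissibility and tree shape, so we assume that proofs are pruned.

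**Theorem 1** ([1], Tables 1 and 2). *The problems have the following complexity. Each upper bound holds for all derivers of the given kind, and each lower bound holds for some such deriver.*

| Deriver, coding of $n$ | MP | MTP |
|---|---|---|
| polynomial, unary or binary | NP-complete | P-complete |
| exponential, unary | NP-complete | NP-complete |
| exponential, binary | NExpTime-complete | in ExpTime |

All our reductions produce entailed goals, so the lower bounds also hold under the promise $\mathcal T\models\eta$.

### The two calculi

For NP- and NExpTime-hardness we use the same derivers as [1].

The exponential deriver **Eli** consists of the instances of the following rules for $\mathcal{ELI}$ [5]. Here $X$ is a concept name. The letters $K,L,M$ denote conjunctions of names, treated as sets, with $\top$ the empty set. The role $r$ may be an inverse, and $C$ has the form $X$, $\exists r.L$ or $\forall r.X$.

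- **CR1.** Infer $M\sqsubseteq X$ if $X\in M$.
- **CR2.** From $K\sqsubseteq C$ and $M\sqsubseteq X$ for all $X\in K$, infer $M\sqsubseteq C$.
- **CR3.** From $M\sqsubseteq\exists r.L$ and $L\sqsubseteq\forall r^-.X$, infer $M\sqsubseteq X$.
- **CR4.** From $M\sqsubseteq\exists r.L$ and $M\sqsubseteq\forall r.X$, infer $M\sqsubseteq\exists r.(L\sqcap X)$.

In CR1 and CR2, $M$ must already occur in an axiom or a derived sentence.

The polynomial deriver **Elk** instantiates the $\mathcal{EL}$ rules of [6] with subconcepts of the input. We need to know only that its rules have at most two premises and include these two:

- From $C\sqsubseteq D$ and the axiom $D\sqsubseteq E$, infer $C\sqsubseteq E$.
- From $C\sqsubseteq D$ and $C\sqsubseteq E$, infer $C\sqsubseteq D\sqcap E$.

### Previous work and what is new

Theorem 1 is due to [1]. The entry "in ExpTime" was later sharpened to PSpace-complete, assuming polynomial bounds on labels and on the number of premises [2]. We do not reprove that addition.

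The only earlier proof of the NExpTime bound that I know is the one in [1]; the later papers [2, 3] quote it. It encodes a tiling in a TBox and adds a second TBox to force every tiling axiom into every proof. It then counts the sentences of an intended proof exactly, in four phases. The converse needs the claim that no part of that proof can be shortened. This is delicate, because CR2 lets different left-hand sides share derived lemmas, and its verification is left to the reader.

Our proof needs no exact count, no forcing TBox and no optimality claim. It has three independent steps:

1. Eli simulates any succinct AND/OR graph, with loose bounds on proof size.
2. Tiling reduces to such graphs with a gap of $3/2$, because two distinct lines meet at most once.
3. Substituting the graph into itself makes the gap exceed all overheads.

It also yields the following result, which I have not found in the literature.

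**Theorem 2.** *For some $\varepsilon>0$, it is NExpTime-hard to distinguish entailments with an Eli proof of size at most $n$ from entailments whose Eli proofs all have size greater than $2^{\|\mathcal T\|^\varepsilon}n$. Here $n$ is binary and $\|\mathcal T\|$ is the length of $\mathcal T$.*

We also replace the two NP-hardness reductions of [1] by one, and avoid its lemmas on hyperpaths and regular trees. For P-hardness we use a different deriver. Section 4 shows that this change is necessary unless $\mathrm P=\mathrm{NC}^2$.

Several ideas are borrowed. Bounding proof length by the minimum weight of a monotone circuit, and amplifying by self-composition, come from Alekhnovich, Buss, Moran and Pitassi [4]. Multilinear extensions, and following a disagreement one coordinate at a time, come from interactive proofs [7, 8]. We use no theorem from those papers and no PCP theorem. Our starting point is the same tiling problem as in [1].

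## 2. NExpTime-hardness

An *AND/OR graph* $G$ is a directed acyclic graph on $\{0,1\}^m$ with a distinguished non-leaf *root* $s$. Each node $u$ is either a leaf, or an AND- or OR-node with two children $r_0(u),r_1(u)$, possibly equal. For a leaf we use the notation $r_0(u)=r_1(u)=u$. Making exactly a set $S$ of leaves true gives every node a truth value in the usual way.

- The *weight* $w(G)$ is the least size of a set of leaves that makes the root true.
- A *solution* is a set of nodes containing the root, both children of each of its AND-nodes, and a child of each of its OR-nodes. The *cost* $c(G)$ is the least size of a solution.

The set of all nodes is always a solution.

A *description* of $G$ is a circuit of binary NAND gates with input wires $x_1,\dots,x_m$. On input $u$, its outputs $\mathit{leaf}$ and $\mathit{or}$ say whether $u$ is a leaf or an OR-node, and its output $y_{j,i}$ is the $i$-th bit of $r_j(u)$. We assume that every output is reachable from every input. To arrange this, conjoin each output with $\bigwedge_i(x_i\lor\lnot x_i)$.

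### 2.1 From graphs to proofs

**Lemma 3.** *From a description of $G$ one can compute in polynomial time a TBox $\mathcal T$ that entails $A\sqsubseteq B$. If $t$ is its number of axioms and $\mu$ is the least size of an Eli proof of $A\sqsubseteq B$, then*
$$w(G)\le\mu\le 3t\cdot c(G).$$

*Proof.* Use roles $r_0,r_1$ and concept names $A,B,B_0,B_1$. For each wire $g$ (input or gate), use also names $g^0,g^1$, where $g^b$ means "$g$ has value $b$". For all $i\le m$ and $a,b,j\in\{0,1\}$, take these axioms:

1. $A\sqsubseteq x_i^{s_i}$.
2. $f^a\sqcap g^b\sqsubseteq h^{1-ab}$, for each gate $h=\mathrm{NAND}(f,g)$.
3. $\top\sqsubseteq\exists r_j.\top$ and $y_{j,i}^b\sqsubseteq\forall r_j.x_i^b$.
4. $B\sqsubseteq\forall r_j^-.B_j$.
5. $\mathit{leaf}^1\sqsubseteq B$, $\ \mathit{or}^1\sqcap B_j\sqsubseteq B$ and $B_0\sqcap B_1\sqsubseteq B$.

For a node $u$, write $[u]=x_1^{u_1}\sqcap\dots\sqcap x_m^{u_m}$.

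**Upper bound.** Take a smallest solution $H$. All its nodes are reachable from $s$ within $H$. Put $K_s=A$, and $K_u=[u]$ for the other $u\in H$.

Work down from the root. At $u$, derive $K_u\sqsubseteq g^b$ for each wire $g$ and its value $b$ on input $u$. Use (1) or CR1 for the inputs, and (2) with CR2 for the gates. For each child $r_j(u)\in H$, use (3), CR2 and $m$ applications of CR4 to derive $K_u\sqsubseteq\exists r_j.[r_j(u)]$. This also meets the side condition for continuing at that child.

Now work up from the leaves. Derive $K_u\sqsubseteq B_j$ for each child $r_j(u)\in H$, using (4), CR2 and CR3. Then derive $K_u\sqsubseteq B$ by (5) and CR2. At the root this is the goal.

Each $K_u$ is the left side of at most $t$ conclusions of CR2, one per axiom, and at most $3m+2\le t$ other conclusions. Hence $\mu\le t+2t|H|\le 3t\cdot c(G)$.

**Lower bound.** We first show:

$(*)$ If $L$ consists of input names $x_i^b$ and $\mathcal T\models L\sqsubseteq\forall r_j^-.B_j$, then $L$ mentions every input wire.

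Suppose $L$ does not mention $x_i$. Take a single point with a loop for both roles. Put it in both $g^0$ and $g^1$ for each wire $g$ not reachable from $x_i$ (so $g\ne x_i$), and in no other name. All output names are then empty, and all axioms hold. The point is in $L$ but not in $\forall r_j^-.B_j$. This proves $(*)$.

Now fix any proof $P$ of $A\sqsubseteq B$. Let $S$ be the set of leaves $u$ of $G$ such that $[u]$ is the left side of a sentence of $P$. Then $P$ has size at least $|S|$, so it suffices to show that $S$ makes the root true.

Interpret the language on the nodes of $G$ as follows:

- The role $r_j$ is the function $r_j$, and $A$ holds only at $s$.
- The name $g^b$ holds at $u$ iff $g$ has value $b$ on input $u$.
- The name $B$ holds at the nodes that $S$ makes true.
- The name $B_j$ holds at $u$ iff $B$ holds at $r_j(u)$.

Call a node *good* unless it is a leaf outside $S$. Say that $C\sqsubseteq D$ *holds at* $u$ if $u\in C$ implies $u\in D$. We show by induction that every sentence of $P$ holds at every good node.

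The axioms do so by construction. The rules CR1, CR2 and CR4 preserve truth at each node separately. This leaves CR3.

No rule creates a new $\forall$-concept, and only CR4 creates new $\exists$-concepts. By the form of the axioms, the premises of a CR3 step are therefore
$$M\sqsubseteq\exists r_j.L\qquad\text{and}\qquad L\sqsubseteq\forall r_j^-.B_j,$$
where $L$ consists of input names. Let $u$ be a good node in $M$, and put $v=r_j(u)$. The first premise gives $v\in L$, so every name in $L$ is a conjunct of $[v]$. The second premise is entailed by $\mathcal T$, so $(*)$ gives $L=[v]$. Thus $[v]$ is a left side in $P$, and $v$ is good. The second premise therefore holds at $v$, which gives $u\in B_j$. This completes the induction.

The root is good and lies in $A$. It therefore lies in $B$, so $S$ makes it true. ∎

### 2.2 A gap of 3/2

The *exponential tiling problem* is NExpTime-complete [9]. Its input is a set of tiles, lists of the pairs allowed horizontally and vertically, a number $\nu\ge1$ in unary, and prescribed tiles for an initial segment of the first row. It asks whether the $2^\nu\times2^\nu$ grid can be tiled accordingly. We may assume that both lists are nonempty.

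**Lemma 4.** *From a tiling instance one can compute in polynomial time a description of a graph $G$ and a binary number $Q\ge2$ such that $w(G)\le Q$ if a tiling exists, and $w(G)\ge\frac32Q$ otherwise.*

*Proof.* Put $d=2\nu$ and identify the cells with $\{0,1\}^d$. Let $q$ be the least prime that is at least $4d$ and at least the number of tiles. It is polynomially bounded by Bertrand's postulate. Regard the tiles as distinct elements of $\mathbb F_q$, and put $Q=q^d$.

Take nodes $V_i(x,a)$ for $0\le i\le d$, $x\in\mathbb F_q^d$ and $a\in\mathbb F_q$. Each stands for the claim "the value at $x$ is $a$". The nodes $V_d(x,a)$ are leaves. With $e_i$ the $i$-th unit vector, define
$$V_{i-1}(x,a)=\bigvee_{b\in\mathbb F_q}\ \bigwedge_{z\in\mathbb F_q}V_i(x+ze_i,\ a+zb).$$
So a claim at $x$ must be backed by an affine function along a whole line through $x$. The root states the tiling conditions:
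$$\bigwedge_{a\text{ prescribed at }x}V_0(x,a)\ \land\bigwedge_{x,y\text{ adjacent cells}}\ \ \bigvee_{(a,b)\text{ allowed on }(x,y)}\big(V_0(x,a)\land V_0(y,b)\big).$$

Replace each large conjunction or disjunction by a balanced binary tree. Name an inner node of such a tree by the original gate and the interval of arguments below it. All names have polynomial length, and type and children are computable from a name in polynomial time. The usual translation of algorithms into circuits gives a description. Unused bit strings become isolated leaves.

**Suppose a tiling $\theta$ exists.** Extend it to $\mathbb F_q^d$ by
$$f(x)=\sum_{y\in\{0,1\}^d}\theta(y)\prod_{i=1}^d\big(x_iy_i+(1-x_i)(1-y_i)\big).$$
Make the $Q$ leaves $V_d(x,f(x))$ true. Since $f$ is affine in each coordinate, downward induction on $i$ shows that all $V_i(x,f(x))$ are true. Hence the root is true.

**Suppose no tiling exists**, and let $S$ make the root true. Call $x$ *$i$-ambiguous* if $V_i(x,a)$ is true for at least two values $a$. Some cell is $0$-ambiguous. Otherwise each cell would have exactly one true value, and these values would form a tiling.

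Let $x$ be $(i-1)$-ambiguous, with values $a\ne a'$ backed by slopes $b,b'$. The equation $a+zb=a'+zb'$ has at most one solution $z$. So at least $q-1$ of the points $x+ze_i$ are $i$-ambiguous.

Apply this for $i=1,\dots,d$. Each step changes a different coordinate, so we obtain at least $(q-1)^d$ distinct $d$-ambiguous points. Each contributes two leaves to $S$. Hence
$$|S|\ge2(q-1)^d\ge2(1-d/q)\,Q\ge\tfrac32Q.\qquad∎$$

### 2.3 Amplification

Take $G$ and $Q$ from Lemma 4 for an instance of length $N$. Let $G$ have $2^m$ nodes. Put $G^1=G$. Form $G^{k+1}$ from $G$ by turning each leaf into an AND-node whose two children are both the root of a private copy of $G^k$.

A node of $G^k$ is named by a sequence of at most $k$ nodes of $G$, all but the last being leaves. So $G^k$ has a description computable in time polynomial in $N+k$. Let $\mathcal T_k$ be its TBox from Lemma 3, with $t_k$ axioms and least proof size $\mu_k$.

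**If a tiling exists**, choose at most $Q$ leaves that make the root of $G$ true. The true nodes form a solution of $G$. Adding a solution of the copy below each chosen leaf gives $c(G^{k+1})\le2^m+Q\,c(G^k)$. Thus $c(G^k)\le2^m(1+Q+\dots+Q^{k-1})\le2^mQ^k$, and
$$\mu_k\le n_k:=3t_k2^mQ^k.$$

**If no tiling exists**, making the root of $G^{k+1}$ true requires making the roots of at least $\frac32Q$ disjoint copies of $G^k$ true. By induction,
$$\mu_k\ge w(G^k)\ge(3/2)^kQ^k.$$

Choose the least $k$ with $(3/2)^k>3t_k2^m$. Since $m$ is polynomial in $N$ and $t_k$ is polynomial in $N+k$, this $k$ is polynomial in $N$. So $\mathcal T_k$ and the binary number $n_k$ are computable in polynomial time. A tiling exists iff $\mu_k\le n_k$. Thus **MP for Eli with a binary bound is NExpTime-hard.** ∎

*Proof of Theorem 2.* Choose instead the least $k\ge\max(N,10)$ with $(6/5)^k>3t_k2^m$. If no tiling exists, then $\mu_k>(5/4)^kn_k\ge2^{\sqrt k}n_k$. Also $\|\mathcal T_k\|\le k^\gamma$ for a constant $\gamma$. Take $\varepsilon=1/(2\gamma)$. ∎

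## 3. NP-hardness

We reduce from Vertex Cover [10]: given a graph $(V,E)$ with $E\ne\emptyset$ and a number $k\le|V|$, is there a set of at most $k$ vertices meeting every edge? Covering problems were used in this way in [1, 11]. We make each vertex so expensive that the rest of the proof does not matter.

Put $W=3k+3|E|+5$. Let $U_v$ be the conjunction of names $U_{v,1},\dots,U_{v,W}$, and let $Y$ be the conjunction of names $Y_e$ for $e\in E$. The goal is $A\sqsubseteq B$. Take the axioms
$$A\sqsubseteq U_{v,i}\quad(v\in V,\ i\le W),\qquad X_v\sqsubseteq Y_e\quad(v\in e\in E),$$
together with the following, for all $v\in V$:

- for Elk, $U_v\sqsubseteq X_v$ and $Y\sqsubseteq B$;
- for Eli, $U_v\sqsubseteq\forall r.X_v$, $\ Y\sqsubseteq\forall r^-.B$ and $A\sqsubseteq\exists r.\top$.

**Suppose $C$ is a cover with $|C|\le k$.** In Elk, derive $A\sqsubseteq U_v$ and $A\sqsubseteq X_v$ for each $v\in C$. Then derive each $A\sqsubseteq Y_e$, followed by $A\sqsubseteq Y$ and the goal. The size is at most
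$$k(2W+1)+3|E|+1\le(2k+1)W.$$

In Eli, derive $A\sqsubseteq\forall r.X_v$ for each $v\in C$ by one CR2 step. Collect these by CR4 into $A\sqsubseteq\exists r.K$, where $K=\{X_v:v\in C\}$. For each edge $e$, choose $v\in e\cap C$ and derive $K\sqsubseteq Y_e$ from a fresh CR1 instance $K\sqsubseteq X_v$. Then derive $K\sqsubseteq\forall r^-.B$ and finish with CR3. This is a *tree* proof of size at most
$$k(W+3)+3|E|+4=(k+1)W-1.$$

The same derivations with $C=V$ show that the goal is always entailed.

**Suppose there is no such cover.** Given a proof, let $J$ be the set of axioms at its leaves. Let $C$ consist of those $v$ for which $J$ contains all $W$ axioms $A\sqsubseteq U_{v,i}$. Take one point with an $r$-loop, and put it in exactly these names:

- $A$, and each $U_{v,i}$ whose axiom is in $J$;
- $X_v$ for $v\in C$, and $Y_e$ for the edges $e$ that meet $C$.

If $C$ missed an edge, this would be a model of $J$ violating $A\sqsubseteq B$, contrary to soundness. So $C$ is a cover, and the proof has $\ell\ge(k+1)W$ leaves. For Eli this already exceeds the bound $(k+1)W-1$.

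In an Elk proof of size $p$, every vertex except the sink is a premise of one of the $p-\ell$ steps. Thus $p-1\le2(p-\ell)$, which gives $p\ge2\ell-1>(2k+1)W$.

Both bounds are polynomial and can be written in unary. Hence MP for Elk, and both MP and MTP for Eli, are NP-hard in either coding. ∎

## 4. P-hardness

We use the one-step "justification proofs" admitted in [1, Section 3]. Define a deriver for $\mathcal{EL}$ as follows. If $\mathcal T\not\models\eta$, return the empty structure. Otherwise go through the axioms from longest to shortest, deleting each one whose removal preserves the entailment. Return a single inference from the remaining set $J$ to $\eta$. This deriver is polynomial. It also runs in polynomial time, since $\mathcal{EL}$ entailment is in P [5].

Deciding $\mathcal T_0\models A\sqsubseteq B$ for role-free $\mathcal{EL}$ TBoxes is propositional Horn entailment, which is P-hard under logspace reductions [12]. Put $n=\|\mathcal T_0\|+1$. With fresh names $F_i$, add the axioms
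$$A\sqsubseteq F_1,\quad\dots,\quad A\sqsubseteq F_n,\qquad F_1\sqcap\dots\sqcap F_n\sqsubseteq B.$$
The resulting TBox entails $A\sqsubseteq B$.

If $\mathcal T_0\models A\sqsubseteq B$, the last axiom is the longest and is deleted first. Each $A\sqsubseteq F_i$ is deleted later, since $F_i$ then occurs nowhere else. So $J\subseteq\mathcal T_0$, and there is a tree proof of size at most $n$.

Otherwise take a model of $\mathcal T_0$ violating $A\sqsubseteq B$. It extends to a model of any proper subset of the new axioms: interpret $F_i$ as everything if $A\sqsubseteq F_i$ is present, and as empty if not. So $J$ contains all $n+1$ new axioms, and every proof has size greater than $n$.

The reduction uses logarithmic space with either coding of $n$. So MTP is P-hard for this deriver. ∎

**Remark.** The theorem in [1] asserts P-hardness for *some* polynomial deriver, as just proved. Its proof names Elk, but builds conjunctions that need not be subconcepts of the input. With the restriction to subconcepts, Elk cannot be a witness for unary $n$ unless $\mathrm P=\mathrm{NC}^2$.

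Indeed, each Elk sentence is given by a constant number of pointers into the input. A nondeterministic logspace machine with a stack can guess a tree proof from the root. It pops a sentence and either checks that it is an axiom or pushes the premises of a rule instance deriving it. It accepts if the stack empties within $n$ rounds. For unary $n$ this takes polynomial time. Languages accepted by such machines in polynomial time lie in $\mathrm{LOGCFL}\subseteq\mathrm{NC}^2$ [13, 14].

## 5. Upper bounds

Let $V$ be the vertex set of $\mathcal D$.

**MP.** A proof of size at most $n$ exists iff there is a list of at most $n$ distinct vertices of $\mathcal D$, one of them labelled $\eta$, in which each entry is an axiom or the conclusion of an edge whose premises come earlier. To get the list, sort a proof topologically, map it into $\mathcal D$, and keep first occurrences. Conversely, choose one such edge for each non-axiom entry and keep the part that reaches the entry labelled $\eta$.

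The list has length at most $\min(n,|V|)$. Guess it together with its edges and check them. This gives NP if the deriver is polynomial or $n$ is unary, and NExpTime in the remaining case.

**MTP.** For unary $n$, guessing the tree and its homomorphism gives NP.

For the deterministic bounds we use the standard shortest-hyperpath recurrence (compare [15]). Put $\tau_0(v)=\infty$. Put $\tau_{i+1}(v)=1$ if $v$ is labelled by an axiom, and otherwise
$$\tau_{i+1}(v)=\min_{(S,v)\text{ an edge of }\mathcal D}\Big(1+\sum_{u\in S}\tau_i(u)\Big).$$
By induction, $\tau_i(v)$ is the least size of a tree proof whose sink maps to $v$ and whose branches have at most $i$ vertices.

In a smallest tree, no branch contains two vertices with the same image in $\mathcal D$. Otherwise the smaller of their two subtrees could replace the larger. So the answer is yes iff $\tau_{|V|}(v)\le n$ for some $v$ labelled $\eta$.

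Replacing values above $n$ by $\infty$, we can compute this in time polynomial in the lengths of $\mathcal D$ and the input. That gives P for polynomial derivers and ExpTime for exponential ones, and completes the proof of Theorem 1. ∎
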